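\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example*}{Example}
\newtheorem*{assumption}{Assumption (Dim)}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\XC}{\mathcal X}
\newcommand{\YC}{\mathcal Y}
\newcommand{\FC}{\mathcal F}
\newcommand{\GC}{\mathcal G}
\newcommand{\SC}{\mathcal S}
\newcommand{\NC}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\OTn}{\hat T_{c,n}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Empirical Optimal Transport Adapts to the\\ Complexity of Both Measures}
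\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Lower complexity adaptation bounds the error of the empirical optimal transport (OT) cost in terms of the simpler of the two measures. We show that the other measure can improve the rate further. For the squared Euclidean cost and supports of covering dimensions $s_1$ and $s_2$ in $\RR^d$, with no smoothness assumed, we introduce an explicit exponent $\kappa(s_1,s_2,d)$. The worst-case error is always at least of order $n^{-1/\max(2,\kappa)}$. We prove a matching upper bound, up to logarithmic factors, if $\lfloor s_1\rfloor+\lfloor s_2\rfloor\ge d-1$, and also if both dimensions equal an integer $s\ge d/3$. For example, if $d\in\{2s,3s\}$ and $1/s+1/d<1/2$, the exact rate for two $s$-dimensional measures is $n^{-1/s-1/d}$. In every ambient dimension, two $s$-dimensional supports improve the exponent $1/s$, for $s\ge3$, by an amount that is only polynomially small in $d$. With one such support, the improvement is at most exponentially small. The proofs count the cells of a convex potential by means of a penalized John ellipsoid, and use dependent random choice in high dimensions.
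\end{abstract}

\section{Introduction}

Let $\mu$ and $\nu$ be probability measures on Polish spaces $\XC$ and $\YC$, and let $c\colon\XC\times\YC\to[0,1]$ be continuous. The \emph{optimal transport cost} is
\[
T_c(\mu,\nu):=\inf_{\pi\in\Pi(\mu,\nu)}\int c\,d\pi ,
\]
where $\Pi(\mu,\nu)$ is the set of couplings (Villani, 2008). Given the empirical measures of $n$ i.i.d.\ observations from $\mu$ or $\nu$, it is commonly estimated by one of
\begin{equation}\label{eq:est}
\OTn\in\{T_c(\hat\mu_n,\nu),\ T_c(\mu,\hat\nu_n),\ T_c(\hat\mu_n,\hat\nu_n)\}.
\end{equation}

For $\mu=\nu$ and powers of a metric, the convergence of these estimators has been studied since Dudley (1969). Fournier and Guillin (2015) treat general measures on $\RR^d$, and Weed and Bach (2019) show that a covering dimension can replace $d$. For $\mu\ne\nu$ and smooth costs on $\RR^d$, $d\ge5$, Chizat et al.\ (2020) and Manole and Niles-Weed (2024) obtain the rate $n^{-2/d}$.

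Our starting point is the \emph{lower complexity adaptation} (LCA) theorem of Hundrieser, Staudt and Munk (2024, Theorem~2.2). If the dual potentials on one of the two spaces have uniform metric entropy $O(\eps^{-k})$, it gives\footnote{We take $n\ge2$. The constants in $\lesssim$, $\gtrsim$ and $\asymp$ in our results depend only on $d$, $s_1$, $s_2$ and the constant $K$ in \eqref{eq:cover}.}
\begin{equation}\label{eq:rate}
\EE\big|\OTn-T_c(\mu,\nu)\big|\lesssim R_k(n):=
\begin{cases}
n^{-1/2}&\text{if }k<2,\\
n^{-1/2}\log n&\text{if }k=2,\\
n^{-1/k}&\text{if }k>2.
\end{cases}
\end{equation}
For the squared Euclidean cost, they deduce $k=s/2$ if one support is a compact $s$-dimensional $C^2$ manifold. If the supports are only known to have covering dimensions $s_1$ and $s_2$, their Theorems~3.3 and~3.8 give, up to an arbitrarily small loss,
\begin{equation}\label{eq:old}
k=\min(s_1,s_2,d/2).
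\end{equation}

The principle has since been extended to unbounded settings (Staudt and Hundrieser, 2025) and to regularized transport (Stromme, 2023; Groppe and Hundrieser, 2024; Gonz\'alez-Sanz et al., 2026). Kato and Wang (2026) determine how the rates on $\RR^d$ depend on the distance between the measures. If the Brenier potential is smooth and strongly convex, the bounds of Manole et al.\ (2024) reduce the bias to the case $\mu=\nu$. Without such regularity, we know of no published improvement of \eqref{eq:old}, and of no published rate that benefits from the larger of the two dimensions.

\begin{example*}
Let $\mu$ and $\nu$ be supported on compact four-dimensional Lipschitz surfaces in $\RR^8$. Then \eqref{eq:old} gives the rate $n^{-1/4}$. No bound that uses only the dimension of $\mu$ can be better than $n^{-1/3}$. We show that the exact worst-case rate is $n^{-3/8}$.
\end{example*}

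To state the general result, define for $p\in[0,1]^d$ and $a,b\in[0,1]$
\begin{equation}\label{eq:kappa}
\begin{gathered}
F_p(a,b):=s_1(1-a)+s_2b+\sum_{j=1}^d\min(a-p_j,\,p_j-b)_+,\\
\kappa=\kappa(s_1,s_2,d):=\max_{p\in[0,1]^d}\ \min_{0\le b\le a\le1}F_p(a,b).
\end{gathered}
\end{equation}
For all $s_1,s_2\in[1,d]$, the worst-case error is at least of order $n^{-1/\max(2,\kappa)}$ (Theorem~\ref{thm:lower}). Our main result, Theorem~\ref{thm:main}, gives three upper bounds.
\begin{itemize}
\item For all dimensions, \eqref{eq:rate} holds with $k=\min\{(s_1+s_2+d)/6,\ (3s_1+3s_2+d)/12\}$. This equals $\kappa$ if $s_1=s_2$ is an integer and $d\le3s_1$.
\item If $\lfloor s_1\rfloor+\lfloor s_2\rfloor\ge d-1$, then \eqref{eq:rate} holds with $k=\kappa$, up to a factor $\log n$.
\item If $s_1=s_2=s$, then \eqref{eq:rate} holds with $k=s(1-\frac1{162d^4})$ for every $d$.
\end{itemize}
We do not prove that $\kappa$ is the right exponent outside the two ranges above.

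The proofs build on several known ideas. We use the parametrization of monotone sets by Minty (1962), the perturbation argument of John (1948), and volume counting in the spirit of cap coverings (B\'ar\'any and Larman, 1988). The new difficulty is that a cell of the potential has to be localized in both variables at once. We handle it by penalizing the centre of the John ellipsoid and choosing the penalty as a fixed point. The third bound uses dependent random choice (Fox and Sudakov, 2011), and is motivated by the fact that dense point--hyperplane incidence graphs contain large complete bipartite subgraphs (Apfelbaum and Sharir, 2007).

Section~\ref{sec:main} contains the general upper and lower bounds. Section~\ref{sec:app} evaluates them in examples, and Section~\ref{sec:disc} discusses what remains open. The geometric estimates are proved in Appendix~\ref{app}.

\section{Adaptation to Both Measures}\label{sec:main}

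\subsection{Duality and Complexity}

For $f\colon\XC\to\RR$, let $f^c(y):=\inf_x\{c(x,y)-f(x)\}$, and define $g^c$ for $g\colon\YC\to\RR$ symmetrically. Let $\FC_c$ be the class of functions $f=g^c$ with $\|f\|_\infty\le1$ and $\|f^c\|_\infty\le1$, and put $\FC_c^c:=\{f^c: f\in\FC_c\}$. Duality gives (Hundrieser et al., 2024, proof of Theorem~2.2)
\begin{equation}\label{eq:dual}
\big|\OTn-T_c(\mu,\nu)\big|\le\sup_{f\in\FC_c}\Big|\int f\,d(\hat\mu_n-\mu)\Big|+\sup_{g\in\FC_c^c}\Big|\int g\,d(\hat\nu_n-\nu)\Big|.
\end{equation}

We use a measure of complexity that treats the two spaces alike. Pairs $(x_i,y_i)_{i\le N}$ in $\XC\times\YC$ are \emph{$\eps$-separated} if there are numbers $f_i,g_i$ with
\begin{equation}\label{eq:sep}
c(x_i,y_i)=f_i+g_i\qquad\text{and}\qquad c(x_i,y_j)\ge f_i+g_j+\eps\quad(i\ne j).
\end{equation}
The \emph{separation number} $\SC_c(\eps)$ is the supremum of such $N$.

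A set $\{x_1,\dots,x_N\}$ is $\eps$-shattered by a function class $\GC$ if there are levels $h_i$ such that, for every $I\subset\{1,\dots,N\}$, some $f\in\GC$ has $f(x_i)\le h_i$ for $i\in I$ and $f(x_i)\ge h_i+\eps$ for $i\notin I$. Let $v(\GC,\eps)$ be the largest size of such a set. Let $D(\GC,\eps)$ be the logarithm of the $\eps$-packing number of $\GC$ in $L^2(Q)$, maximized over finitely supported probability measures $Q$. Rudelson and Vershynin (2006, Theorem~1.2) prove that, with an absolute constant $C$,
\begin{equation}\label{eq:RV}
\int_0^\infty\sqrt{D(\GC,\eps)}\,d\eps\le C\int_0^\infty\sqrt{v(\GC,\eps)}\,d\eps .
\end{equation}
The following reduction is a routine consequence of these facts.

\begin{proposition}[Reduction to separation numbers]\label{prop:red}
Let $\OTn$ be any estimator in \eqref{eq:est}.
\begin{enumerate}
\item[$(i)$] If $\FC_c$ is separable in the uniform norm, then for all $\mu$ and $\nu$,
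\[
\EE\big|\OTn-T_c(\mu,\nu)\big|\lesssim n^{-1/2}\int_0^1\sqrt{\min(n,\SC_c(\eps))}\,d\eps .
\]
\item[$(ii)$] Let $(x_i,y_i)_{i\le N}$ be $\eps$-separated with $N\ge2n$, and let $\mu$ and $\nu$ be uniform on the $x_i$ and on the $y_i$. For independent samples, $\EE\,\OTn-T_c(\mu,\nu)\ge\eps/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(i)$ Let $x_1,\dots,x_N$ be $\eps$-shattered by $\FC_c$. For each $j$, choose $f=g^c\in\FC_c$ with $f(x_j)\le h_j$ and $f(x_i)\ge h_i+\eps$ for $i\ne j$. Then choose $y_j$ with $c(x_j,y_j)-g(y_j)\le h_j+\eps/2$. Since $c(x_i,y_j)-g(y_j)\ge h_i+\eps$ for $i\neq j$, the numbers $f_i:=h_i$ and $g_j:=c(x_j,y_j)-h_j$ satisfy \eqref{eq:sep} with $\eps/2$. Hence $v(\FC_c,\eps)\le\SC_c(\eps/2)$. The same argument applies to $\FC_c^c$.

The $c$-transform is $1$-Lipschitz in the uniform norm, so both classes are separable and the suprema in \eqref{eq:dual} are measurable. Let $\GC$ be either class, restricted to the corresponding sample. Symmetrization and Dudley's entropy integral bound the expected supremum by a multiple of $n^{-1/2}\,\EE[1+\int_0^\infty\sqrt{D(\GC,\eps)}\,d\eps]$. We have $v(\GC,\eps)\le\min(n,\SC_c(\eps/2))$, and $v(\GC,\eps)=0$ for $\eps>2$. The claim follows from \eqref{eq:RV} and $\SC_c\ge1$.

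$(ii)$ By \eqref{eq:sep}, the $x_i$ are distinct, the $y_i$ are distinct, and $T_c(\mu,\nu)=N^{-1}\sum_i(f_i+g_i)$. The cost of a plan is at least the sum of the integrals of $(f_i)$ and $(g_i)$ against its marginals, plus $\eps$ times its mass outside the pairs $(x_i,y_i)$. The two integrals have total expectation $T_c(\mu,\nu)$. A sample contains at most $n$ of the $N$ indices, and the other marginal gives these indices expected mass at most $1/2$.
\end{proof}

\subsection{Dual Perspective: Upper Bounds}

Write $\BB$ for the closed unit ball of $\RR^d$, and $\NC(r,U)$ for the number of balls of radius $r$ needed to cover $U$. Throughout, $s_1,s_2\in[1,d]$ are real numbers.

\begin{assumption}
There are compact sets $U,V\subset\BB$ with
\begin{equation}\label{eq:cover}
\NC(r,U)\le Kr^{-s_1}\qquad\text{and}\qquad\NC(r,V)\le Kr^{-s_2}\qquad(0<r\le1),
\end{equation}
and maps $\varphi\colon\XC\to U$, $c_0\colon\XC\to\RR$ and $\beta\colon V\times\YC\to\RR\cup\{\infty\}$, such that
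\[
c(x,y)=c_0(x)+\min_{v\in V}\big\{\beta(v,y)-\ip{\varphi(x)}{v}\big\}.
\]
\end{assumption}

The main example is $c(x,y)=|x-y|^2/2$ on compact sets $\XC,\YC\subset\BB/2$. Here we take $U=\XC$, $V=\YC$, $\varphi(x)=x$ and $c_0(x)=|x|^2/2$, with $\beta(y,y)=|y|^2/2$ and $\beta(v,y)=\infty$ for $v\ne y$. Other bounded supports are covered by rescaling. In the same way, the assumption covers costs of the form $c_0(x)+c_1(y)-\ip{\varphi(x)}{\psi(y)}$, such as Bregman divergences. For $q\in\mathbb N$, put
\[
k_q:=\frac{(s_1+s_2)(q-1)}{2(q+1)}+\frac d{q(q+1)},
\]
so that $k_2=(s_1+s_2+d)/6$ and $k_3=(3s_1+3s_2+d)/12$.

\begin{theorem}[Adaptation to both measures]\label{thm:main}
Let $c\colon\XC\times\YC\to[0,1]$ be continuous and satisfy Assumption~(Dim). For all $\mu$ and $\nu$, every estimator in \eqref{eq:est}, and any dependence between the two samples, the error $\Delta_n:=\EE|\OTn-T_c(\mu,\nu)|$ satisfies the following bounds.
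\begin{enumerate}
\item[$(i)$] $\Delta_n\lesssim R_k(n)$ with $k=\min(k_2,k_3)$.
\item[$(ii)$] If $\lfloor s_1\rfloor+\lfloor s_2\rfloor\ge d-1$, then $\Delta_n\lesssim R_\kappa(n)\log n$. For $\kappa<2$, the factor $\log n$ can be omitted.
\item[$(iii)$] If $s_1=s_2=s$, then $\Delta_n\lesssim R_k(n)$ with $k=s\big(1-\frac1{162d^4}\big)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $f\in\FC_c$, the difference $f(x)-c_0(x)$ is a $1$-Lipschitz function of $\varphi(x)\in U$. So $\FC_c$ is totally bounded in the uniform norm, and Proposition~\ref{prop:red}$(i)$ gives
\[
\Delta_n\lesssim\delta+n^{-1/2}\int_\delta^1\sqrt{\SC_c(\eps)}\,d\eps\qquad(0\le\delta\le1).
\]
Lemmas~\ref{lem:sharp} and~\ref{lem:poly} show that $\SC_c(\eps)\lesssim\eps^{-k}$ in cases $(i)$ and $(iii)$, and that $\SC_c(\eps)\lesssim\eps^{-k}\log^2(e/\eps)$ with $k=\kappa$ in case $(ii)$. Take $\delta=0$ if $k<2$, and $\delta=n^{-1/k}$ otherwise.
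\end{proof}

The exponents $k_q$ come from averaging $F_p$ over the intervals $[b_l,a_l]=[\frac{l-1}{q+1},\frac{l+1}{q+1}]$, $1\le l\le q$. Both $b_l$ and $1-a_l$ have average $\frac{q-1}{2(q+1)}$. The hat functions $t\mapsto\min(a_l-t,t-b_l)_+$ sum to at most $\frac1{q+1}$. Hence
\begin{equation}\label{eq:avg}
\min_{1\le l\le q}F_p(a_l,b_l)\le k_q\quad\text{for all }p,\qquad\text{and so}\qquad\kappa\le k_q .
\end{equation}

\begin{remark}[Comparison with LCA]
Let $s_1\le s_2$ and $s_1<d$. Then $\kappa\le k_2<d/2$. Also $\kappa<s_1$: in \eqref{eq:kappa}, take $b=0$ and let $a$ be the smallest positive $p_j$, or $a=1$ if there is none. Since $s_2$ can always be increased until $(ii)$ applies, Theorem~\ref{thm:main} lowers the exponent \eqref{eq:old} unless $s_1=s_2=d$.
\end{remark}

\subsection{Primal Perspective: Lower Bounds}

Fix one of the estimators \eqref{eq:est}, with independent samples. Let $\mathcal E_n(s_1,s_2,d)$ be the supremum of $\Delta_n$ for $c(x,y)=|x-y|^2/2$, over all $\mu$ and $\nu$ whose supports lie in $\BB/2$ and satisfy \eqref{eq:cover} with $K=2$.

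The hard instances have linear optimal maps. For a positive definite matrix $Q$,
\begin{equation}\label{eq:linear}
|x-Qx'|^2=\big(|x|^2-\ip x{Qx}\big)+\big(|Qx'|^2-\ip{x'}{Qx'}\big)+\ip{x-x'}{Q(x-x')} .
\end{equation}
So pairs $(x_i,Qx_i)$ are $\eps$-separated whenever $\ip{x_i-x_j}{Q(x_i-x_j)}\ge2\eps$ for $i\ne j$. The vector $p$ in \eqref{eq:kappa} encodes the eigenvalues of $Q$.

\begin{theorem}[Lower bound]\label{thm:lower}
For all $s_1,s_2\in[1,d]$, we have $\mathcal E_n(s_1,s_2,d)\gtrsim n^{-1/\max(2,\kappa)}$.
\end{theorem}

\begin{proof}
A two-point measure and a Dirac measure give the bound $n^{-1/2}$. For the bound $n^{-1/\kappa}$, let $p$ attain the maximum in \eqref{eq:kappa}. Fix $M\in\mathbb N$ and put $P_j:=\lfloor Mp_j\rfloor$. A \emph{digit} is a pair of integers $e=(j,\tau)$ with $1\le j\le d$ and $1\le\tau\le\min(P_j,M-P_j)$. It has two depths in $\{1,\dots,M\}$,
\[
t_1(e):=M-P_j-\tau+1\qquad\text{and}\qquad t_2(e):=P_j-\tau+1 .
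\]
We claim that there is a set $E$ of at least $\kappa M-d$ digits with
\begin{equation}\label{eq:digits}
\#\{e\in E: t_i(e)\le t\}\le\lceil s_it\rceil\qquad(i=1,2,\ t\in\mathbb N).
\end{equation}

Consider a network with the paths $\text{source}\to\mathsf x_M\to\dots\to\mathsf x_1$ and $\mathsf y_1\to\dots\to\mathsf y_M\to\text{sink}$. The path edge entering $\mathsf x_t$ has capacity $\lceil s_1t\rceil$, and the one leaving $\mathsf y_t$ has capacity $\lceil s_2t\rceil$. Each digit $e$ adds an edge $\mathsf x_{t_1(e)}\to\mathsf y_{t_2(e)}$ of capacity one. The digits used by an integral flow satisfy \eqref{eq:digits}.

Given a cut, let $t$ and $t'$ be the largest indices of cut edges on the two paths, or $0$ if there is none. Every digit with $t_1(e)>t$ and $t_2(e)>t'$ must be cut. So the cut has capacity at least
\[
s_1t+s_2t'+\sum_j\min(M-t-P_j,\,P_j-t')_+\ \ge\ MF_p\Big(1-\frac tM,\frac{t'}M\Big)-d\ \ge\ \kappa M-d .
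\]
The last step also uses that $F_p(a,b)\ge F_p(a,a)$ for $b>a$. The max-flow min-cut theorem proves the claim.

For $E'\subset E$, define $u,v\in[0,1)^d$ by
\[
u_j:=\sum_{\tau:\,(j,\tau)\in E'}2^{-t_1(j,\tau)},\qquad v_j:=\sum_{\tau:\,(j,\tau)\in E'}2^{-t_2(j,\tau)} .
\]
Then $v=Qu$ with $Q=\operatorname{diag}(2^{M-2P_j})$. The $2^{|E|}$ points $u$ are distinct, and $u_j\in2^{P_j-M}\mathbb Z$. Hence $\ip{u-u'}{Q(u-u')}\ge2^{-M}$ for $u\ne u'$. By \eqref{eq:digits}, the points $u$ meet at most $2\cdot2^{s_1t}$ dyadic cubes of side $2^{-t}$, and the points $v$ meet at most $2\cdot2^{s_2t}$.

After scaling by $1/(2\sqrt d)$, both sets lie in $\BB/2$ and satisfy \eqref{eq:cover} with $K=2$. By \eqref{eq:linear}, the pairs are $2^{-M}/(8d)$-separated. Choose the smallest $M$ with $2^{\kappa M-d}\ge2n$ and apply Proposition~\ref{prop:red}$(ii)$.
\end{proof}

\section{Applications and Examples}\label{sec:app}

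\subsection{Optimal Transport between Measures of Equal Dimension}

For equal integer dimensions, the exponent has a closed form.

\begin{theorem}[Equal dimensions]\label{thm:equal}
Let $s\le d$ be a positive integer and $q:=\lceil d/s\rceil$. Then
\[
\kappa=\kappa(s,s,d)=s\,\frac{q-1}{q+1}+\frac d{q(q+1)} ,
\]
and $1/\kappa=1/s+1/d$ if $s$ divides $d$. If $d\le3s$, then
\[
n^{-1/\max(2,\kappa)}\lesssim\mathcal E_n(s,s,d)\lesssim R_\kappa(n).
\]
The two bounds have the same order unless $\kappa=2$.
\end{theorem}

\begin{proof}
By \eqref{eq:avg}, $\kappa\le k_q$. For the converse, let $m\ge0$ be an integer and $w:=1/(m+1)$. We claim that
\begin{equation}\label{eq:block}
1-a+b+\sum_{l=1}^m\min(a-lw,\,lw-b)_+\ge1-w\qquad(0\le b\le a\le1).
\end{equation}
Let $i$ be the number of points $lw$, $1\le l\le m$, in $[b,a]$. If $i=0$, then $a-b\le w$. Otherwise, write the first and last of these points as $b+\alpha$ and $a-\alpha'$ with $\alpha,\alpha'\in[0,w]$, so that $a-b-w=\alpha+\alpha'+(i-2)w$. For $i=1$, the sum in \eqref{eq:block} equals $\min(\alpha,\alpha')\ge\alpha+\alpha'-w$. For $i\ge2$, the two outer points contribute $\alpha$ and $\alpha'$, and every other point contributes at least $w$. This proves \eqref{eq:block}.

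Write $d=(q-1)s+r$ with $1\le r\le s$. Build $p$ from $r$ blocks $(w,\dots,mw)$ with $m=q$ and $s-r$ blocks with $m=q-1$. Summing \eqref{eq:block} over the blocks gives $\kappa\ge r\frac q{q+1}+(s-r)\frac{q-1}q=k_q$.

If $d\le3s$, then $\kappa=\min(k_2,k_3)$, where for $d=s$ we use $k_1=k_2$. The rates follow from Theorems~\ref{thm:main}$(i)$ and~\ref{thm:lower}.
\end{proof}

For instance, $\kappa(3,3,5)=11/6$. Two three-dimensional measures in $\RR^5$ therefore have the parametric rate, whereas \eqref{eq:old} gives $n^{-2/5}$. The rate in the introduction comes from $\kappa(4,4,8)=8/3$.

\begin{example}[Lipschitz surfaces]
The lower bound is already attained on Lipschitz surfaces. Let $d=qs$ and $L\ge4$. For $z_1,\dots,z_q\in\{0,\dots,\lfloor L/4\rfloor\}^s$, put
\[
x=(L^{-1}z_1,\dots,L^{-q}z_q),\qquad y=(L^{-q}z_1,\dots,L^{-1}z_q).
\]
There are $\asymp L^d$ such pairs, and they are $L^{-q-1}/2$-separated by \eqref{eq:linear}. For $L\asymp n^{1/d}$, Proposition~\ref{prop:red}$(ii)$ gives an error of order at least $n^{-1/s-1/d}$.

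Looking at the first block in which two points differ shows that $x$ is a $2$-Lipschitz function of $\sum_lL^{-l}z_l\in[0,1]^s$ in the maximum norm. This function extends to $[0,1]^s$ with the same constant, and the same holds for $y$. So both supports lie on $s$-dimensional Lipschitz surfaces, uniformly in $n$.
\end{example}

\subsection{Optimal Transport in High Ambient Dimension}

We now compare with the situation in which only one dimension is restricted.

\begin{example}[The second dimension matters]
Let $d=qs$ and $(s_1,s_2)=(s,d)$. Let $p$ contain each of $2^{-1},\dots,2^{-q}$ exactly $s$ times. Since $s_2=d$, the function $F_p(a,b)$ is nondecreasing in $b$. Moreover,
\[
F_p(a,0)=s(1-a)+s(a-2^{-q})_+\ge s(1-2^{-q}).
\]
Hence $\kappa(s,d,d)\ge s(1-2^{-d/s})$, and in particular $\kappa(4,8,8)\ge3$. By Theorem~\ref{thm:lower}, for fixed $s\ge3$ the improvement over $k=s$ is then at most exponentially small in $d$.

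For two $s$-dimensional supports, Theorem~\ref{thm:main}$(iii)$ lowers $k=s$ by at least $s/(162d^4)$. Theorem~\ref{thm:equal} gives $s-\kappa(s,s,d)\le s^2/d$. So for fixed integer $s\ge3$ and large $d$, the best possible improvement lies between $s/(162d^4)$ and $s^2/d$.
\end{example}

\section{Discussion}\label{sec:disc}

Without smoothness of the supports, the worst-case error of empirical quadratic OT depends on both intrinsic dimensions and on the ambient dimension. We have determined its exponent when $\lfloor s_1\rfloor+\lfloor s_2\rfloor\ge d-1$, and for equal integer dimensions $s\ge d/3$.

One would like the upper bound $n^{-1/\max(2,\kappa)+o(1)}$ for all $(s_1,s_2,d)$. We have neither proved nor disproved this. The ellipsoid of Lemma~\ref{lem:john} depends on a scale, and it controls only the intervals $[b,a]$ that contain this scale. For $q\ge4$, the intervals in \eqref{eq:avg} have no common point. Theorem~\ref{thm:main}$(iii)$ confirms the polynomial dependence on $d$ that $\kappa$ predicts, but not its power. We also do not know whether the logarithm in Theorem~\ref{thm:main}$(ii)$ is needed.

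\appendix
\section{Bounds on the Separation Numbers}\label{app}

Let Assumption~(Dim) hold, and fix an $\eps$-separated family $(x_i,y_i)_{i\le N}$ with $N\ge2$ and $0<\eps<1$. Put $u_i:=\varphi(x_i)\in U$, and let $v_i\in V$ attain the minimum that defines $c(x_i,y_i)$. Define the affine functions
\[
\ell_j(u):=\ip u{v_j}+g_j-\beta(v_j,y_j).
\]
Then $c(x_i,y_j)-g_j\le c_0(x_i)-\ell_j(u_i)$, with equality for $i=j$. So \eqref{eq:sep} gives, for $i\ne j$,
\begin{equation}\label{eq:mono}
\ell_i(u_i)\ge\ell_j(u_i)+\eps,\qquad\text{and hence}\qquad\ip{u_i-u_j}{v_i-v_j}\ge2\eps .
\end{equation}
From here on we use only \eqref{eq:cover} and \eqref{eq:mono}.

The first lemma attaches to a convex body an ellipsoid for which both the centre $o$ and a dual centre $\theta$ are controlled.

\begin{lemma}[Penalized John ellipsoid]\label{lem:john}
Let $D\subset\RR^d$ be a convex body containing $0$. For $\lambda>0$ there are $o\in\RR^d$ and a positive definite matrix $A$, both continuous in $\lambda$, such that $o+A\BB\subset D$ and, with $\theta:=-o/\lambda^2$,
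\begin{equation}\label{eq:john}
\ip\theta{x-o}+|A^{-1}(x-o)|\le2d\qquad(x\in D).
\end{equation}
Moreover, $|o|\le\sqrt{2d}\,\lambda$ and $|\theta|\le\sqrt{2d}/\lambda$, and
\begin{equation}\label{eq:john2}
\Big\langle\theta+\zeta,\ x-\frac{o+\xi}2\Big\rangle\le5d\qquad(x\in D,\ \xi\in A\BB,\ \zeta\in A^{-1}\BB).
\end{equation}
\end{lemma}

\begin{proof}
Maximize $\log\det A-|o|^2/(2\lambda^2)$ over the compact convex set of pairs $(o,A)$ with $A$ positive semidefinite and $o+A\BB\subset D$. By strict concavity the maximizer is unique, and so it depends continuously on $\lambda$.

Let $x\in D\setminus\{o\}$, and write $A^{-1}(x-o)=\tau e$ with $\tau>0$ and $|e|=1$. For $0<t<1$, the ellipsoid
\[
o+\tfrac t2(x-o)+A\big((1-t)I+\tfrac{t\tau}2ee^{\top}\big)\BB
\]
lies in $(1-t)(o+A\BB)+t[o,x]\subset D$. Its volume is $(1-t)^{d-1}(1-t+t\tau/2)$ times that of $A\BB$. Differentiating the objective at $t=0$ gives $-d+\tau/2+\ip\theta{x-o}/2\le0$, which is \eqref{eq:john}.

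Taking $x=0$ gives $|o|^2/\lambda^2+|A^{-1}o|\le2d$, and hence the bounds on $|o|$ and $|\theta|$. Taking $x=o\pm\xi$ gives $|\ip\theta\xi|\le2d$. Finally, $\ip{\theta+\zeta}{x-o}\le2d$ by \eqref{eq:john}, and
\[
\ip{\theta+\zeta}{o-\xi}\le\ip\theta o+|A^{-1}o|+|\ip\theta\xi|+|\ip\zeta\xi|\le4d+1 .
\]
Since $x-\frac{o+\xi}2=(x-o)+\frac{o-\xi}2$, this proves \eqref{eq:john2}.
\end{proof}

\begin{lemma}[Counting cells]\label{lem:count}
There are continuous maps $p^i\colon[0,1]\to[0,1]^d$, $i\le N$, with $p^i_1\le\dots\le p^i_d$, such that for all $0\le b\le a\le1$ and $k\ge0$,
\[
\#\big\{i:\ F_{p^i(m)}(a,b)\le k\text{ for some }m\in[b,a]\big\}\lesssim\eps^{-k}.
\]
\end{lemma}

\begin{proof}
Define
\[
\begin{aligned}
O_i&:=\{u\in2\BB:\ \ell_i(u)>\ell_j(u)\text{ for all }j\ne i\},\\
D_i&:=\{u\in2\BB:\ \ell_i(u)\ge\ell_j(u)\text{ for all }j\}-u_i .
\end{aligned}
\]
The sets $O_i$ are disjoint. By \eqref{eq:mono}, each $D_i$ is a convex body containing $0$. Apply Lemma~\ref{lem:john} to $D_i$ with $\lambda=\eps^{1-m}$, and let $h_1\le\dots\le h_d$ be the eigenvalues of $A$. Define $p^i_j(m)$ by
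\[
\eps^{1-p_j^i(m)}=\min(1,\max(\eps,h_j)).
\]

Fix $a$, $b$ and $k$. Put $r:=\eps^{1-a}$, $\rho:=\eps^b$ and $\sigma:=\eps/\rho$. For each index $i$ to be counted, fix a corresponding $m\in[b,a]$ with its $\lambda,o,A,\theta$. Then $\eps\le\sigma\le\lambda\le r\le1$. Let $Z_i$ be the set of points
\[
z=\frac{\bar u}r+\frac{v_i+\eta}\rho,\qquad\text{where}\quad\bar u=u_i+\frac{o+\xi}2,\quad\eta=\frac{\eps(\theta+\zeta)}{24d},
\]
with $\xi\in A\BB\cap r\BB$ and $\zeta\in A^{-1}\BB\cap\sigma^{-1}\BB$.

\emph{The sets $Z_i$ are disjoint.} Consider the convex function $\Psi:=\max_{j\ne j'}(\ell_j+\ell_{j'})/2$. For $z\in\RR^d$, let $P(z)$ be the unique minimizer over $2\BB$ of
\[
u\mapsto\Psi(u)/\rho+|u|^2/(2r)-\ip zu .
\]
It suffices to show that $P(z)\in O_i$ for $z\in Z_i$. With $w:=\Psi-\ell_i$, the point $P(z)$ minimizes the convex function
\[
G(u):=w(u)-\ip\eta{u-\bar u}+\frac\rho{2r}|u-\bar u|^2 .
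\]
On $u_i+D_i$ we have $w=(\max_{j\ne i}\ell_j-\ell_i)/2\le0$, and $w(u_i)\le-\eps/2$ by \eqref{eq:mono}. The point $\bar u$ is the midpoint of $u_i$ and a point of $u_i+D_i$. Hence $\bar u\in O_i$ and $G(\bar u)\le-\eps/4$.

Suppose that $P(z)\notin O_i$. Let $u^*$ be the first point outside $O_i$ on the segment from $\bar u$ to $P(z)$. Then $u^*\in u_i+D_i$ and $w(u^*)=0$, so \eqref{eq:john2} gives $G(u^*)\ge-5\eps/24$. But convexity and the minimality of $P(z)$ give $G(u^*)\le G(\bar u)\le-\eps/4$, a contradiction.

\emph{Each $Z_i$ is large.} The set $Z_i$ is a translate of the symmetric convex set
\[
\frac1{2r}(A\BB\cap r\BB)+\frac\sigma{24d}(A^{-1}\BB\cap\sigma^{-1}\BB).
\]
Along the $j$-th eigenvector of $A$, this set extends in both directions by at least
\[
\frac1{24d}\min\big(1,\max(h_j/r,\sigma/h_j)\big)=\frac1{24d}\,\eps^{\min(a-p_j,\,p_j-b)_+},\qquad p:=p^i(m).
\]
It contains the corresponding cross-polytope. Since $F_p(a,b)\le k$, we get $\operatorname{vol}(Z_i)\gtrsim\eps^kr^{-s_1}\rho^{-s_2}$.

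\emph{The union is small.} Since $\sigma\le\lambda\le r$, the bounds on $|o|$ and $|\theta|$ place $Z_i$ within distance $\sqrt{2d}+1$ of $u_i/r+v_i/\rho$. By \eqref{eq:cover}, the set $U/r+V/\rho$ is covered by $K^2r^{-s_1}\rho^{-s_2}$ balls of radius $2$. So the union of the $Z_i$ has volume $\lesssim r^{-s_1}\rho^{-s_2}$. Comparing volumes proves the lemma.
\end{proof}

\begin{lemma}[Separation numbers under two dimension bounds]\label{lem:sharp}
We have $N\lesssim\eps^{-\min(k_2,k_3)}$. If $\lfloor s_1\rfloor+\lfloor s_2\rfloor\ge d-1$, then also $N\lesssim\eps^{-\kappa}\log^2(e/\eps)$.
\end{lemma}

\begin{proof}
For $q\in\{2,3\}$, all intervals in \eqref{eq:avg} contain $m=1/2$. So every index $i$ is counted in Lemma~\ref{lem:count}, with $k=k_q$, for one of these $q$ intervals. This proves the first claim.

For the second claim, fix $i$ and put $j_0:=\min(d,\lfloor s_1\rfloor+1)$. The continuous map $p^i_{j_0}\colon[0,1]\to[0,1]$ has a fixed point $m$. Write $p:=p^i(m)$. At most $j_0-1\le s_1$ coordinates of $p$ are smaller than $m$, and at most $d-j_0\le s_2$ are larger.

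By \eqref{eq:kappa}, there are $b\le a$ with $F_p(a,b)\le\kappa$. If $b>m$, replace $b$ by $m$. The term $s_2b$ decreases by $s_2(b-m)$. In the sum, only the terms with $p_j>m$ can change, and each grows by at most $b-m$. So $F_p$ does not increase. In the same way, if $a<m$, we may replace $a$ by $m$. We can therefore assume $m\in[b,a]$.

Now enlarge $[b,a]$ so that its endpoints are the nearest multiples of $1/M$, where $M:=\lceil\log(e/\eps)\rceil$. This increases $F_p$ by at most $d/M$. Thus every $i$ is counted in Lemma~\ref{lem:count}, with $k=\kappa+d/M$, for one of at most $(M+1)^2$ intervals. Since $\eps^{-d/M}\le e^d$, the claim follows.
\end{proof}

The last lemma uses a different argument. If $N$ is close to $\eps^{-s}$, the family is nearly a product at every scale. Monotonicity then forces certain differences of the $u_i$ to be almost orthogonal to differences of the $v_i$. Repeating this at $d+1$ scales exhausts the dimension.

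\begin{lemma}[Separation numbers in high ambient dimension]\label{lem:poly}
If $s_1=s_2=s$, then $N\lesssim\eps^{-s(1-\gamma)}$, where $\gamma:=\frac1{2(2d+1)^3(d+2)}\ge\frac1{162d^4}$.
\end{lemma}

\begin{proof}
For $H\in\mathbb N$ and $0\le l\le d$, put
\[
L:=(d+2)H,\qquad M:=(2d+1)L,\qquad t_l:=2lL,\qquad\rho_l:=2^{t_l+H-M}.
\]
Choose the smallest $H$ with $d\,2^{-M}\le\eps$, so that $2^M\asymp1/\eps$. Since $\SC_c$ is nonincreasing, we may assume that $H$ is large in terms of $d$ and $K$. Suppose, for a contradiction, that
\[
N\ge2^{sM-\Gamma},\qquad\text{where}\quad\Gamma:=\gamma sM=\frac{sH}{2(2d+1)^2}.
\]

Let $X_t(i)$ and $Y_t(i)$ be the dyadic cubes of side $2^{-t}$ that contain $u_i$ and $v_i$. For $t\ge0$, each takes $\lesssim2^{st}$ values. By \eqref{eq:mono}, the pair $(X_t(i),Y_{M-t}(i))$ determines $i$. Abbreviate $A_l:=X_{t_l+L}$ and $B_l:=Y_{M-t_l-H}$. The cube $B_l(i)$ has side $\rho_l$.

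\emph{Step 1: The inductive claim.} We construct index sets $\{1,\dots,N\}=S_0\supset\dots\supset S_{d+1}$ with $|S_{l+1}|\ge|S_l|/2$. To each cube $A\in A_l(S_{l+1})$ we assign distinct indices $i,i'\in S_l$ with the following properties.
\begin{enumerate}
\item[(a)] $X_{t_l}(i)=X_{t_l}(i')\supset A$ and $B_l(i)=B_l(i')$.
\item[(b)] If $l<k\le d$ and $j,j'\in S_{l+1}$ satisfy $A_l(j)=A_l(j')=A$ and $B_k(j)=B_k(j')$, then
\[
|\ip{u_{i'}-u_i}{v_{j'}-v_j}|\le10d^2\,2^{-t_l-L}\rho_k .
\]
\end{enumerate}

This leads to a contradiction. Fix $j\in S_{d+1}$, and let $(i_l,i_l')$ be the pair assigned to $A_l(j)$. Consider the matrix
\[
G_{lk}:=2^{t_l}\rho_k^{-1}\ip{u_{i_l'}-u_{i_l}}{v_{i_k'}-v_{i_k}},\qquad0\le l,k\le d .
\]
By (a), $|G_{lk}|\le d$. By \eqref{eq:mono}, $G_{ll}\ge2^{-H}$. For $l<k$, the indices $i_k,i_k'$ lie in $S_{l+1}$, and their points $u_{i_k},u_{i_k'}$ lie in $X_{t_k}(j)\subset A_l(j)$. So (b) gives $|G_{lk}|\le10d^22^{-L}$. Every permutation other than the identity uses an entry with $l<k$. Hence, for large $H$,
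\[
\det G\ge2^{-(d+1)H}-10\,(d+1)!\,d^{d+2}\,2^{-(d+2)H}>0 .
\]
But $G$ has order $d+1$ and rank at most $d$.

It remains to construct $S_{l+1}$ from $S:=S_l$, where $|S|\ge2^{sM-\Gamma-d}$. Write $t:=t_l$ and $Y:=Y_{M-t-L}$. The pair $(A_l(i),Y(i))$ determines $i$, and $Y(i)$ determines $B_k(i)$ for $k>l$.

\emph{Step 2: Random stars.} A \emph{star} in a cube $A\in A_l(S)$ is a random tuple $(J_l,\dots,J_d)$. Its centre $J_l$ is uniform on $\{i\in S:A_l(i)=A\}$. Given the centre, the $J_k$ with $k>l$ are independent and uniform on
\[
\{i\in S:\ A_l(i)=A,\ B_k(i)=B_k(J_l)\}.
\]
The \emph{record} of the star is $W:=(Y(J_l),\dots,Y(J_d))$.

Let $I$ be uniform on $S$ and put $A:=A_l(I)$. Given $I$, draw independent stars in $A$, numbered $0,\dots,4d$, with records $W_0,\dots,W_{4d}$. Every entry of every star is then uniform on $S$. Put
\[
\Theta:=\big(X_t(I),B_l(I),W_1,\dots,W_{4d}\big).
\]
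Using fresh randomness, draw a second index $I'$ and stars numbered $1,\dots,4d$ from the conditional law of these variables given $\Theta$. We claim that $\PP(I'=I)\le1/4$.

Let $\pi$ denote the proportion of $S$ that belongs to a given cube or pair of cubes. Put $\Lambda(A,B):=\pi(A,B)/(\pi(A)\pi(B))$. Let $Q$ be the law of the record of a star drawn from all of $S$, without the restriction to $A$. Evaluating probabilities at the realized values, each of our stars satisfies
\begin{equation}\label{eq:ratio}
\frac{\PP(W\mid I)}{Q(W)}=\Lambda(A,Y(J_l))\prod_{k>l}\frac{\Lambda(A,Y(J_k))}{\Lambda(A,B_k(J_k))}.
\end{equation}
For each entry $J$ of a star, we have $\pi(A,Y(J))=1/|S|$ and
\[
\EE\frac1{\pi(A)}\lesssim2^{s(t+L)},\qquad\EE\frac1{\pi(Y(J))}\lesssim2^{s(M-t-L)},\qquad\EE\frac1{\Lambda(A,B_k(J))}\le1 .
\]
Since $(X_t,B_l)$ takes $\lesssim2^{s(M-H)}$ values, we also have
\[
\EE\,\frac{Q(W_1)\cdots Q(W_{4d})}{\PP(\Theta)}\lesssim2^{s(M-H)}.
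\]
Apply Markov's inequality to these $O(d^2)$ variables. With probability at least $7/8$, every $\Lambda(A,Y(J))$ is $\lesssim2^\Gamma$, every ratio \eqref{eq:ratio} is $\lesssim2^{(d+1)\Gamma}$, and
\[
\PP(I\mid\Theta)=\frac{\prod_{m=1}^{4d}\PP(W_m\mid I)}{|S|\,\PP(\Theta)}\lesssim\frac{2^{s(M-H)}}{|S|}\,2^{4d(d+1)\Gamma}\lesssim2^{-sH+(2d+1)^2\Gamma}=2^{-sH/2}.
\]
As $\PP(I'=I)=\EE[\PP(I\mid\Theta)]$, the claim follows for large $H$.

\emph{Step 3: Near orthogonality.} Put $\xi:=u_{I'}-u_I$, so that $|\xi|\le\sqrt d\,2^{-t}$. Take one of the stars $1,\dots,4d$, its copy $(J_l',\dots,J_d')$, and $k>l$. Put $\zeta:=v_{J_k}-v_{J_l}$, so that $|\zeta|\le\sqrt d\,\rho_k$. The two stars have the same record. Applying \eqref{eq:mono} to $(J_k',J_l)$ and to $(J_l',J_k)$ gives
\[
\ip{\xi+e_\pm}{\pm\zeta+e_\pm'}\ge0,
\]
which is trivial if the two indices coincide. The error terms satisfy
\[
|e_\pm|\le2\sqrt d\,2^{-t-L},\qquad|e_\pm'|\le\sqrt d\,2^{t+L-M}\le\sqrt d\,2^{-L}\rho_k .
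\]
Hence $|\ip\xi{\zeta/\rho_k}|\le5d\,2^{-t-L}$.

We transfer this bound to star $0$. Call the vectors $(v_{J_k}-v_{J_l})/\rho_k$ the \emph{rays} of a star. Among the rays of the stars $0,\dots,4d$, choose a basis of their span with maximal volume. By Cramer's rule, every ray is a combination of this basis with coefficients in $[-1,1]$. So for all but at most $d$ stars, each ray is such a combination of at most $d$ rays of the \emph{other} stars. By exchangeability, star $0$ has this property with probability at least $3/4$. Together with Step~2, we find that with probability at least $1/2$, star $0$ satisfies
\begin{equation}\label{eq:good}
I'\ne I\qquad\text{and}\qquad|\ip{u_{I'}-u_I}{v_{J_k}-v_{J_l}}|\le5d^2\,2^{-t-L}\rho_k\quad\text{for all }k>l .
\end{equation}

\emph{Step 4: The set $S_{l+1}$.} Given $A$, star $0$ is independent of $(I,I')$. For each cube $A\in A_l(S)$, draw one pair from the conditional law of $(I,I')$ given $A$. For each $k>l$ and each value of $(A_l,B_k)$ on $S$, independently draw one \emph{anchor} uniformly from the indices in $S$ with that value.

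Let $S_{l+1}$ consist of those $j\in S$ for which \eqref{eq:good} holds with $J_l=j$, with $J_k$ the anchor of $(A_l(j),B_k(j))$, and with $(I,I')$ the pair drawn for $A_l(j)$. For uniform $j\in S$, these variables have the same joint law as in Step~3. So some realization gives $|S_{l+1}|\ge|S|/2$.

Property (a) holds because $I$ and $I'$ share the value of $\Theta$. Property (b) follows from \eqref{eq:good} and the triangle inequality, because $j$ and $j'$ have the same anchor. This completes the construction and the proof.
\end{proof}

\end{document}
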